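\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cU{\mathcal{U}}
\newcommand\dd{\mathsf{d}}
\newcommand\e{\varepsilon}
\newcommand\s{\sigma}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Relaxation of the stochastic least action principle]{Relaxation of the stochastic least action principle for incompressible viscous fluids}
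\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the relaxation of the least action problem for incompressible Brownian flows on the flat torus of dimension $d\ge2$. Generalized stochastic flows are limits of stochastic flows of volume preserving diffeomorphisms, with no excess of energy. For every smooth positive endpoints configuration, the classical and the generalized problems have exactly the same value. If the covariance of the noise is optimized as well, this value becomes the minimal entropy in the Br\"odinger problem.

We also prove that a flow whose drift is deterministic, smooth and not constant in space is never a minimizer. In particular, no nontrivial smooth Navier--Stokes flow is one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocity of an ideal incompressible fluid solves the Euler equations
\begin{equation}
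\partial_tu+(u\cdot\nabla)u=-\nabla p,\qquad \Div u=0 .
\end{equation}
Arnold \cite{Ar} identified their Lagrangian flows with the geodesics of the group of volume preserving diffeomorphisms. This leads to the problem of minimizing the kinetic energy between two given configurations. It has a solution when the configurations are close in a strong norm \cite{EM}, but not in general \cite{Sh85}.

Brenier \cite{Br89} restored existence by letting particles split and cross. His relaxation is justified by a theorem of Shnirelman \cite{Sh94}, extended by Ambrosio and Figalli \cite{AF}. In a cube of dimension at least three, generalized flows are limits of smooth flows together with their energy, so the two problems have the same value. In dimension two the values can differ.

For the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u=\nu\Delta u-\nabla p,\qquad \Div u=0,
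\end{equation}
one replaces the trajectories by diffusions and measures the energy of their drift \cite{NYZ,Ya}. Cipriano and Cruzeiro \cite{CC} and Arnaudon and Cruzeiro \cite{AC} showed that \eqref{NS} characterizes the stochastic flows which are critical under certain deterministic variations.

Two relaxations of the corresponding minimization problem have been proposed. In both, the endpoints configuration is the joint law $\eta$ of the initial and final positions of a particle. Antoniouk, Arnaudon and Cruzeiro \cite{AAC} keep a noise $\s$ common to all particles and require incompressibility almost surely. They prove that minimizers exist and that the relaxed value is at most the classical value $\cE_q(\s,\eta)$. Arnaudon, Cruzeiro, L\'eonard and Zambrini \cite{ACLZ} (see also \cite{ACF}) keep only the law of one particle and minimize its entropy with respect to Brownian motion. This is the Br\"odinger problem, whose value we denote by $\cB(\eta)$. Its pressure and its inviscid limit are studied in \cite{Ba,BM}. To our knowledge, neither problem has been shown to be the relaxation of a problem for flows of diffeomorphisms. Nor has it been decided whether Navier--Stokes flows are minimizers in \cite{AAC}.

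We answer these questions on the flat torus, in every dimension $d\ge2$, for translation invariant noises. First we prove a viscous version of Shnirelman's theorem, for all $L^q$ energies with $q>1$. Generalized stochastic flows are approximated by classical ones (Theorem~\ref{approx}). For smooth positive $\eta$ the endpoints can be matched exactly, so that (Theorem~\ref{nogap})
\[
\cE_q(\s,\eta)=\cA_q(\s,\eta)<\infty .
\]
This includes dimension two. Here $\cA_q$ is a generalized energy which is larger than the one in \cite{AAC}. The correction is needed: with the original functional the equality is false (Remark~\ref{gap}).

Next we connect the two relaxations. For the same $\eta$ we prove (Theorem~\ref{brod})
\[
\inf_\s\ \cE_2(\s,\eta)=\cB(\eta),
\]
and the infimum is approached along every sequence of noises which decorrelate in space. Thus the Br\"odinger problem is the relaxation of the viscous Arnold problem when only the viscosity, and not the covariance of the noise, is prescribed.

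Finally we show that this least action principle does not select the Navier--Stokes equations. Every flow with a smooth deterministic drift that is not constant in space is beaten by a classical flow with the same noise and the same endpoints configuration (Theorem~\ref{notNS}). The criticality in \cite{CC,AC} and the minimality in \cite{ACF} concern other classes of competitors.

\section{Generalized stochastic flows and their energy}\label{S2}

Let $M=(\RR/2\pi\ZZ)^d$, $d\ge2$, with normalized volume $dx$. Fix $T>0$ and $1<q<\infty$. The viscosity is normalized to $1/2$.

Let $\Gamma$ be the compact set of probability measures on $M\times M$ with both marginals equal to $dx$. Its weak topology is given by the $1$-Wasserstein distance $\dd$. Let $\Gamma_+$ be the subset of measures with a smooth positive density. For a volume preserving map $h$ and $\Theta\in\Gamma$ we write $\Theta^h=(\id,h)_\#dx$ and $h_\#\Theta=(\id\times h)_\#\Theta$. Differential operators on $M\times M$ act on the second variable $y$.

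\begin{definition}
A \emph{noise} is a countable family $\s=(\s_i)$ of vector fields, made of pairs $a_n\cos(k_n\cdot x)$, $a_n\sin(k_n\cdot x)$, where $k_n\in\ZZ^d$, $a_n\in\RR^d$ and
\[
a_n\cdot k_n=0,\qquad \sum_n a_n\otimes a_n=I,\qquad \sum_n|a_n|^2|k_n|^m<\infty\quad\text{for all }m.
\]
If all $k_n=0$, the noise is called \emph{additive}.
\end{definition}

These are the fields of the torus example in \cite{AAC}, suitably normalized. They are divergence free, $\s_i\cdot\nabla\s_i=0$, and $\sum_i(\s_i\cdot\nabla)^2=\Delta$. Below, the $W^i$ are independent Brownian motions on a filtered probability space which is not fixed in advance. Sums over $i$ are implicit.

\begin{definition}
A \emph{classical flow} is a solution of
\begin{equation}\label{SDE}
dg_t(x)=\s_i(g_t(x))\,dW^i_t+u_t(g_t(x))\,dt,\qquad g_0=\id,
\end{equation}
where the drift $u$ is adapted, divergence free, continuous in $(t,x)$, and bounded in $C^2(M)$ uniformly in $(t,\omega)$. Its energy and its \emph{endpoints configuration} are
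\[
\cE_q(g)=\frac1q\,\EE\int_0^T\|u_t\|_q^q\,dt,\qquad \eta^g=\EE\,\Theta^{g_T}.
\]
We let $\cE_q(\s,\eta)$ be the infimum of $\cE_q(g)$ under the constraint $\eta^g=\eta$.
\end{definition}

This is the class of \cite[Proposition~2.3]{AAC}. Each $g_t$ is a.s.\ a volume preserving diffeomorphism.

\begin{definition}
A \emph{generalized flow} is a continuous adapted $\Gamma$-valued process $\Theta_t$, together with a progressively measurable velocity $v_t(x,y)$, such that
\[
\cA_q(\Theta)=\frac1q\,\EE\int_0^T\Theta_t(|v_t|^q)\,dt<\infty
\]
and, for all $f\in C^\infty(M\times M)$,
\begin{equation}\label{GF}
d\Theta_t(f)=\Theta_t(\s_i\cdot\nabla f)\,dW^i_t+\Theta_t\big(\tfrac12\Delta f+v_t\cdot\nabla f\big)\,dt .
\end{equation}
The initial value is deterministic, and is $\Theta^{\id}$ unless stated otherwise. We let $\cA_q(\s,\eta)$ be the infimum of $\cA_q(\Theta)$ under the constraints $\Theta_0=\Theta^{\id}$ and $\EE\,\Theta_T=\eta$.
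\end{definition}

A classical flow gives the generalized flow $\Theta^{g_t}$, with the same energy. Hence $\cA_q(\s,\eta)\le\cE_q(\s,\eta)$.

Given countably many flows with the same noise, one can choose among them by a random variable known at time $0$. In such a \emph{mixture} the energies and the endpoints configurations are averaged. A mixture of classical flows with a common bound on the drifts is classical. In particular both value functions are convex in $\eta$.

\begin{remark}\label{compare}
The bilinear map $(\varphi,\psi)\mapsto\Theta_t(\varphi\otimes\psi)$ is a generalized flow in the sense of \cite{AAC}. The energy assigned to it there is
\[
\cE_q'(\Theta)=\frac1q\sup\ \EE\int_0^T\sum_j\Big(\int\varphi_j\Big)^{1-q}\Big(\sum_k\Theta_t\big(\varphi_j(x)\,v_t\cdot\nabla\psi_k(y)\big)^2\Big)^{q/2}dt .
\]
The supremum is over finite smooth partitions of unity $(\varphi_j)$ and finite families with $\sum_k\nabla\psi_k\otimes\nabla\psi_k\le I$. H\"older's inequality gives $\cE'_q\le\cA_q$. The two energies agree on classical flows \cite{AAC}. When a particle splits, however, $\cE_q'$ sees only an average of the velocities of its fragments.
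\end{remark}

Let $\xi_t$ be the flow \eqref{SDE} with $u=0$, and let $\xi_{s,t}=\xi_t\circ\xi_s^{-1}$. We use the following facts from \cite{Ku}, for $\xi$ and for any flow with a smooth deterministic drift. The flow and its inverse are a.s.\ continuous in time with values in every $C^m$. Their $C^m$ norms have finite moments. Both statements extend to derivatives with respect to smooth parameters in the drift.

As in \cite{OP} and \cite[Section~5]{AAC}, composition with $\xi_t^{-1}$ removes the noise.

\begin{lemma}\label{frame}
Equation \eqref{GF} holds if and only if $\mu_t=(\xi_t^{-1})_\#\Theta_t$ a.s.\ solves
\[
\partial_t\mu+\Div(\mu\tilde v)=0,\qquad \tilde v_t(x,y)=(\nabla\xi_t(y))^{-1}v_t(x,\xi_t(y)).
\]
\end{lemma}

\begin{proof}
The smooth field $f_t(x,y)=f(x,\xi_t^{-1}(y))$ solves $df_t=-\s_i\cdot\nabla f_t\,dW^i+\frac12\Delta f_t\,dt$. Expand it in a Fourier series and apply It\^o's product rule to $\Theta_t(f_t)=\mu_t(f)$. The martingale terms cancel. The two Laplacian terms cancel against the bracket, which is $-\Theta_t(\Delta f_t)\,dt$. What remains is $\Theta_t(v_t\cdot\nabla f_t)\,dt$, as required. For the converse, apply the product rule to $\mu_t(f(x,\xi_t(y)))$.
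\end{proof}

The next proof follows the compactness argument of \cite{AAC}.

\begin{prop}\label{lsc}
The function $\cA_q(\s,\cdot)$ is lower semicontinuous on $\Gamma$. When it is finite, the infimum defining it is attained.
\end{prop}

\begin{proof}
Let $\Theta^n$ have bounded energies, with $\EE\,\Theta^n_T\to\eta$, and put $J^n_t=\int_0^tv_s^n\Theta^n_s\,ds$. The martingale part of $\Theta^n(f)$ has a bracket with bounded derivative. The remaining part has a derivative bounded in $L^q(dt\,d\mathbb P)$. Hence the laws of $(W^n,\Theta^n,J^n)$ are tight as continuous processes, where $J^n$ takes values in a Sobolev space of large negative order.

Let $(W,\Theta,J)$ be a limit in law, along a subsequence realizing the lower limit of the energies. Then $W$ is a Brownian motion for the filtration generated by the triple, and the stochastic integrals in \eqref{GF} converge \cite{KP}. The $L^q$ norm of the density of a vector measure with respect to a positive measure is jointly weakly lower semicontinuous \cite{AGS}. By Fatou's lemma, $dJ_t=v_t\Theta_t\,dt$ with $\cA_q(\Theta)\le\liminf\cA_q(\Theta^n)$. Since $J$ is adapted, $v$ can be chosen progressively measurable. Finally $\EE\,\Theta_T=\eta$.
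\end{proof}

\begin{prop}\label{finite}
If $\eta\in\Gamma_+$, then $\cA_q(\s,\eta)<\infty$.
\end{prop}

\begin{proof}
Let $X$ and $V$ be independent and uniform on $M$ and on $[-\pi,\pi]^d$. For $t\le T/2$ set $\Theta_t=(\xi_t)_\#\Law(X,X+2tV/T)$. By Lemma~\ref{frame} this has finite energy, and $\Theta_{T/2}=dx\,dy$. Keep this value, with $v=0$, until time $T-\tau$, where $\tau<T/2$ is small.

On $[T-\tau,T]$ let $\rho_t$ interpolate linearly from $1$ to $\eta$. Put $b=\partial_t\rho-\frac12\Delta\rho$ and
\[
\theta_t(x,y)=1+\int_{T-\tau}^tb_r\big(x,\xi_{r,t}^{-1}(y)\big)\,dr\ \ge\ \min\eta-\tfrac\tau2\|\Delta\eta\|_\infty>0 .
\]
Both marginals of $b$ vanish, so $\theta_t\in\Gamma$. It solves \eqref{GF} with the bounded velocity $v=-\theta^{-1}\nabla\Delta^{-1}b$. Its mean solves the heat equation with source $b$, so $\EE\,\theta_T=\rho_T=\eta$.
\end{proof}

\section{Approximating generalized flows without noise}\label{S3}

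We need a deterministic approximation theorem of the type proved in \cite{Sh94,AF} for $d\ge3$ and $q=2$. We give a proof for all $d\ge2$ and $q>1$. The endpoints are only approximated here, so the topological obstructions of dimension two play no role. (For planar crossings by nonsmooth flows, at the cost of a constant factor, see \cite{SZ}.) The first lemma goes back to Shnirelman's discrete flows \cite{Sh85}. The extra variable used afterwards comes from Brenier's hydrostatic formulation \cite{Br08}.

A \emph{smooth path} $h$ is the flow of a smooth divergence free field $w$ on $[0,1]\times M$. We also write $h$ for its final map, and we set $\ell(h)=\int_0^1\|w_t\|_q\,dt$. After reparametrization on an interval of length $\delta$, we may assume that $w$ vanishes near the ends and that $\int\|w_t\|_q^q\,dt$ is as close as we wish to $\delta^{1-q}\ell(h)^q$. For $\gamma\in\Gamma$ define
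\[
\cD(\gamma)=\inf\big\{\liminf_n\ell(h_n):\ \Theta^{h_n}\to\gamma\big\}.
\]
For uniform random points $X,Y$ of $M$, write $\cD(X,Y)=\cD(\Law(X,Y))$. This function is symmetric and lower semicontinuous.

\begin{lemma}\label{sort}
Divide $M$ into cubes of side $r$. If the uniform points $X,Y$ a.s.\ lie in the same cube, then $\cD(X,Y)\le C_d\,r$. In particular $\cD$ is bounded.
\end{lemma}

\begin{proof}
Divide each cube into $n^d$ subcubes. As $n\to\infty$, the law of $(X,Y)$ is a weak limit of graphs of permutations of the subcubes within each cube (see \cite{Br08}). It suffices to send each subcube to its image, up to an arbitrarily small measure, by a path of length at most $C_d\,r$.

By K\"onig's edge colouring theorem and induction on $d$, a permutation of $\{1,\dots,n\}^d$ is a product of $2d-1$ permutations, each preserving all lines parallel to some axis. By odd-even transposition sorting, each of these is a product of $n$ rounds of disjoint exchanges of neighbours. So it is enough to exchange two neighbours, inside their union, in time $1/n$ and with speed at most $Cr$.

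Write the union as $R\times R'$, where $R$ is a planar rectangle with sides $2r/n$ and $r/n$. Take the origin at the centre of $R$. Let $\psi$ be the square of a smooth norm whose unit ball lies inside $R$ and almost fills it. All orbits of $\nabla^\perp\psi$ have the same period, and half a period gives the central symmetry. If we rescale so that this half period is $1/n$, the speed is at most $Cr$. Multiplying by cutoff functions of $\psi$ and of the variable in $R'$ gives a smooth compactly supported divergence free field which performs the exchange, up to a small measure.
\end{proof}

\begin{lemma}\label{glue}
Let $X,Y,Z$ be uniform, and let $g_n$ be volume preserving homeomorphisms with $\Theta^{g_n}\to\Law(X,Y)$. There are smooth paths $h_n$ with
\[
\Theta^{h_n\circ g_n}\to\Law(X,Z),\qquad\limsup_n\ell(h_n)\le\cD(Y,Z).
\]
In particular $\cD(X,Z)\le\cD(X,Y)+\cD(Y,Z)$.
\end{lemma}

\begin{proof}
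Choose paths $k_n$ with $\Theta^{k_n}\to\Law(Y,Z)$ and $\ell(k_n)\to\cD(Y,Z)$. By gluing couplings, we find uniform $A_n,B_n$ such that, in probability,
\[
(A_n,g_n(A_n))\to(X,Y),\qquad(B_n,k_n(B_n))\to(Y,Z).
\]
If $r_n\to0$ slowly enough, then $g_n(A_n)$ and $B_n$ lie in the same cube of side $r_n$ with probability tending to $1$. On the exceptional event, the two variables give the same mass to each cube. We can therefore redefine $B_n$ on that event so that it stays uniform and always lies in the cube of $g_n(A_n)$.

Lemma~\ref{sort} gives a path $p_n$ with $\ell(p_n)\le 2C_dr_n$ and $\Theta^{p_n}$ arbitrarily close to $\Law(g_n(A_n),B_n)$. Since $g_n^{-1}$ and $k_n$ are continuous, $\Theta^{k_n\circ p_n\circ g_n}$ is then arbitrarily close to $\Law(A_n,k_n(B_n))$. Take $h_n=k_n\circ p_n$.
\end{proof}

Let $S=\RR/\ZZ$ and $\hat M=M\times S$, with projection $p:\hat M\to M$. For a measure preserving map $\Phi$ of $\hat M$ put
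\[
|\Phi|=\cD\big(p(Z),p(\Phi(Z))\big),\qquad Z\text{ uniform on }\hat M.
\]
By Lemma~\ref{glue}, $|\Phi\circ\Psi|\le|\Phi|+|\Psi|$. Moreover $|\cdot|$ is lower semicontinuous under convergence in measure, and it vanishes on maps which preserve each fibre.

Let $\cU$ be the space of smooth $U:\hat M\to\RR^d$ whose mean $\bar U=\int_SU\,ds$ is divergence free. Such a $U$ has the divergence free lift $(U,-\int_0^s\Div_xU)$. Let $\Phi_t^U$ be the flow of this lift, and define
\[
N(U)=\sup_{t>0}\frac{|\Phi^U_t|}t=\liminf_{t\downarrow0}\frac{|\Phi^U_t|}t .
\]
The two expressions agree because $\Phi_t^U=\lim_{\tau\to0}(\Phi^U_\tau)^{\lfloor t/\tau\rfloor}$.

We have $N(cU)=|c|N(U)$, and Trotter's product formula gives $N(U+U')\le N(U)+N(U')$. Any other divergence free lift of $U$ differs from ours by a vertical field. By Trotter's formula again, it gives the same value of $N$. Conjugating by rotations of the fibres, we deduce that for smooth $r$
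\begin{equation}\label{rot}
N\big(U(x,s+r(x))\big)=N(U).
\end{equation}

\begin{prop}\label{Nbound}
For all $U\in\cU$ we have $N(U)\le\|U\|_{L^q(\hat M)}$.
\end{prop}

\begin{proof}
\emph{Step 1: parallel layers.} Let $w$ be smooth and divergence free on $M$. Let $b\in\cU$ have mean zero and vanish for $x$ outside a compact set $K$. Suppose that $\phi:M\to S$ is smooth, that $\nabla\phi$ is locally constant and nonzero near $K$, and that $b\cdot\nabla\phi=0$. We claim that $N(w+b)\le\|w+b\|_q$.

Put $B=\int_0^sb$ and, near $K$, $\mathbf n=\nabla\phi/|\nabla\phi|^2$. Define
\[
u_n(x)=\Big[b+\frac1n\big((\mathbf n\cdot\nabla_x)B-(\Div_xB)\,\mathbf n\big)\Big]\big(x,n\phi(x)\big).
\]
Direct computation gives $\Div u_n=0$ and $n\nabla\phi\cdot u_n=-(\Div_xB)(x,n\phi(x))$. So, along the flow $k^n_t$ of $u_n$, the pair $(x,n\phi(x))$ follows the lift of $b$ up to an error $O(1/n)$. This pair becomes equidistributed over $K\times S$, and points outside $K$ do not move. Hence the graph of $e^{tw}\circ k_t^n$ converges to $\Law(p(Z),p(\Phi^w_t\Phi^b_tZ))$.

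The fields $u_n$ are uniformly bounded. So the path $\tau\mapsto e^{\tau w}\circ k^n_\tau$, $\tau\le t\le1$, has $L^q$ speed at most $\|w+u_n\|_q+Ct$. By equidistribution, $\|w+u_n\|_q\to\|w+b\|_q$. Therefore $|\Phi^w_t\Phi^b_t|\le t\|w+b\|_q+Ct^2$, and Trotter's formula proves the claim.

\emph{Step 2: continuity.} Write $U=\bar U+\sum_j(U_j-\bar U_j)\mathbf e_j$, where $(\mathbf e_j)$ is the standard basis. Apply Step 1 to each term, with $\phi=x_k/2\pi$ for some $k\ne j$. This gives $N(U)\le(1+2d)\|U\|_q$. So $N$ extends to a continuous seminorm on
\[
\cU_q=\{U\in L^q(\hat M;\RR^d):\ \Div\bar U=0\},
\]
and \eqref{rot} extends to measurable $r$. Approximating a time dependent flow by products of autonomous ones, we also get
\begin{equation}\label{timedep}
|\Phi|\le\int N(U_t)\,dt
\end{equation}
whenever $\Phi$ is generated by a smooth divergence free field with horizontal part $U_t$.

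Call a field $z$ on $M$ \emph{simple} if $z=\sum_Q\psi_Qz_Q$, where the $Q$ are finitely many disjoint cubes, $\psi_Q\in C_c^\infty(Q)$ and $z_Q\in\RR^d$. Simple fields are dense in $L^q$. Each admits a phase $\phi$ as in Step 1, with $\nabla\phi\perp z_Q$ near the support of $\psi_Q$. By continuity,
\begin{equation}\label{rank1}
N\big(w(x)+a(s)z(x)\big)\le\|w+az\|_q
\end{equation}
for all $w,z\in L^q$ with $\Div w=0$, and all bounded $a$ of mean zero.

\emph{Step 3: convexity.} We show that
\begin{equation}\label{convex}
\cD\big(\tfrac12(\gamma_0+\gamma_1)\big)^q\le\tfrac12\cD(\gamma_0)^q+\tfrac12\cD(\gamma_1)^q .
\end{equation}
Let $h_0,h_1$ be smooth paths with fields $w^0,w^1$. Let $\mathsf s=1_{[0,1/2)}-1_{[1/2,1)}$, and take smooth functions $a$ of mean zero converging boundedly a.e.\ to $\mathsf s$. The fields
\[
U_t=\tfrac12(w_t^0+w_t^1)+\tfrac12a(s)(w_t^0-w_t^1)
\]
have horizontal lifts. Their flows converge to $h_0$ on one half of the fibres and to $h_1$ on the other half. By \eqref{timedep} and \eqref{rank1},
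\[
\cD\big(\tfrac12(\Theta^{h_0}+\Theta^{h_1})\big)^q\le\tfrac12\int_0^1\big(\|w^0_t\|_q^q+\|w^1_t\|_q^q\big)\,dt .
\]
Reparametrization and lower semicontinuity give \eqref{convex}.

For $U^0,U^1\in\cU_q$, let $U^0\vee U^1$ be equal to $U^0(x,2s)$ for $s<1/2$ and to $U^1(x,2s-1)$ for $s\ge1/2$. Then
\begin{equation}\label{concat}
N(U^0\vee U^1)^q\le\tfrac12N(U^0)^q+\tfrac12N(U^1)^q .
\end{equation}
Indeed, by density we may assume that $U^0,U^1$ are smooth and vanish near $s=0$. The flow of $U^0\vee U^1$ then preserves the two halves of the fibres. On them it is a rescaled copy of $\Phi^{U^0}$ and of $\Phi^{U^1}$, so \eqref{convex} applies.

\emph{Step 4: induction.} By density it suffices to treat $U\in\cU_q$ which, as a function of $s$, is constant on the dyadic intervals of generation $m$. The case $m=0$ is contained in \eqref{rank1}. For $m\ge1$, write the means of $U$ over the two halves of $S$ as $\bar U\pm z$.

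Let $\mathsf Q=\nabla\Delta^{-1}\Div$. We claim that there are measurable signs $\epsilon_n(x)=\pm1$ with $\mathsf Q(\epsilon_nz)\to0$ in $L^q$. If $z$ is simple, take $\epsilon_n=\mathsf s(n\phi)$. Then $\Div(\epsilon_nz)=\epsilon_n\Div z$ tends weakly to $0$ in $L^q$, and $\nabla\Delta^{-1}$ is compact. The general case follows because $\mathsf Q$ is bounded on $L^q$.

Let $U_n(x,s)$ be $U(x,s)$ where $\epsilon_n=1$, and $U(x,s+\frac12)$ elsewhere. By \eqref{rot}, $U_n$ has the same $N$ as $U$, and it has the same norm. Its means over the two halves are $\bar U\pm\epsilon_nz$. Hence $U_n-\mathsf s(s)\mathsf Q(\epsilon_nz)$ has the form $U^0\vee U^1$, with $U^0,U^1\in\cU_q$ of generation $m-1$. By induction and \eqref{concat}, its $N$ is at most its norm. Let $n\to\infty$.
\end{proof}

\begin{prop}\label{det}
Let $\mu_t\in\Gamma$, $0\le t\le\delta$, be a continuous solution of $\partial_t\mu+\Div(\mu v)=0$ with $I=\int_0^\delta\mu_t(|v_t|^q)\,dt<\infty$. Let $g_n$ be volume preserving homeomorphisms with $\Theta^{g_n}\to\mu_0$. Then there are smooth divergence free fields $w^n$, compactly supported in $(0,\delta)\times M$, whose final maps $h_n$ satisfy
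\[
\Theta^{h_n\circ g_n}\to\mu_\delta,\qquad\limsup_n\int_0^\delta\|w^n_t\|_q^q\,dt\le I .
\]
\end{prop}

\begin{proof}
By scaling, assume $\delta=1$. The superposition principle \cite[Theorem~8.2.1]{AGS} gives a random point $A$ and a random absolutely continuous path $X$ with $\Law(A,X_t)=\mu_t$ and $\EE\int|\dot X|^q=I$. By Lemma~\ref{glue}, it suffices to prove that $\cD(X_0,X_1)\le I^{1/q}$.

Realize $X$ as a measurable function of a uniform variable $a\in S$, and extend it as a constant path outside $[0,1]$. The laws of $(X_t(a),a)$ solve a continuity equation on $\hat M$, with a flux in the $x$ direction only. Mollify in $(t,x,a)$ at scale $\e$, and mix with the uniform measure with weight $\e$. On $[-\e,1+\e]$ we obtain a smooth solution $(\rho,J)$ with $\rho>0$ and both marginals of $\rho$ uniform. By Jensen's inequality, $\int|J|^q\rho^{1-q}\le I$.

Let $(X_t^\e,a)$ be the process with velocity $(J/\rho,0)$ and marginals $\rho_t$. The change of variable $s=\int_0^a\rho_t(x,a')\,da'$ turns its flow into a smooth volume preserving flow on $\hat M$. The horizontal velocity of that flow satisfies $\|U_t\|_q^q=\int|J_t|^q\rho_t^{1-q}$. By \eqref{timedep} and Proposition~\ref{Nbound},
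\[
\cD(X^\e_{-\e},X^\e_{1+\e})\le(1+2\e)^{1-1/q}I^{1/q}.
\]
The law of $(X^\e_{-\e},a)$ converges to that of $(X_0(a),a)$, which is carried by a graph, and $a$ is always uniform. By Lusin's theorem, $\dist(X^\e_{-\e},X_0(a))\to0$ in probability. The same holds at the other end. We conclude by lower semicontinuity.
\end{proof}

\section{Approximating generalized stochastic flows}\label{S4}

We now restore the noise. The construction of Section~\ref{S3} uses the whole curve $\mu$, so it is not adapted. We therefore make the classical flow repeat, after a short delay, what the generalized flow has already done.

\begin{thm}\label{approx}
Let $\Theta$ be a generalized flow with any initial value $\Theta_0\in\Gamma$. Let $f_n$ be volume preserving diffeomorphisms with $\Theta^{f_n}\to\Theta_0$. There are classical flows $g^n$, on the same filtered space and with the same $W$, such that
\[
\sup_{t\le T}\dd\big(\Theta^{g^n_t\circ f_n},\Theta_t\big)\to0\ \text{ in probability},\qquad\limsup_n\cE_q(g^n)\le\cA_q(\Theta).
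\]
\end{thm}

\begin{proof}
Fix $\e\in(0,1)$ and $\delta=T/m$, and let $t_k=k\delta$. Put
\[
\kappa_t=\sup\big\{\|\xi_{r,s}-\id\|_{C^3}:\ r,s\le t,\ |r-s|\le\delta\big\},\qquad G_k=\{\kappa_{t_k}\le\e\}.
\]
The process $\kappa$ is continuous and adapted, and $\mathbb P(G_m)\to1$ as $\delta\to0$. Let
\[
I_k=\int_{t_{k-1}}^{t_k}\Theta_t(|v_t|^q)\,dt,\qquad\Lambda_k=(\xi_{t_{k-1},t_k})_\#\Theta_{t_{k-1}} .
\]
The curve $(\xi_{t,t_k})_\#\Theta_t$, $t\in[t_{k-1},t_k]$, is $\cF_{t_k}$-measurable and joins $\Lambda_k$ to $\Theta_{t_k}$. By Lemma~\ref{frame} it solves a continuity equation. On $G_k$ its action is at most $(1+\e)^qI_k$.

We construct $g^n$ step by step, so that
\begin{equation}\label{ind}
\Theta^{g^n_{t_k}\circ f_n}\to\Lambda_k\quad\text{in probability on }G_k .
\end{equation}
On $[0,t_1]$ take the drift zero. This gives \eqref{ind} for $k=1$.

Assume \eqref{ind} for some $k<m$. Fix a countable $C^1$-dense family, containing $0$, of smooth divergence free fields compactly supported in $(0,\delta)\times M$. Among its elements with
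\begin{equation}\label{budget}
\int_0^\delta\|w_t\|_q^q\,dt\le(1+\e)^qI_k+\e\delta,
\end{equation}
choose the first whose final map $h$ minimizes $\dd(\Theta^{h\circ g^n_{t_k}\circ f_n},\Theta_{t_k})$ up to $1/n$. This choice is $\cF_{t_k}$-measurable. By Proposition~\ref{det}, applied along a.s.\ convergent subsequences, the distance tends to $0$ in probability on $G_k$. Replace $w$ by $0$ on an $\cF_{t_k}$-measurable event of probability at most $1/n$, so that $w$ takes finitely many values.

Let $\chi$ be continuous with values in $[0,1]$, equal to $1$ on $[0,\e]$ and to $0$ on $[2\e,\infty)$. For $t\in[t_k,t_{k+1}]$ let $h_t$ be the flow, started at $t_k$, of the field $\chi(\kappa_t)w_{t-t_k}$. Set
\[
g^n_t=\xi_{t_k,t}\circ h_t\circ g^n_{t_k}.
\]
This solves \eqref{SDE} with the drift $u_t=\chi(\kappa_t)(\xi_{t_k,t})_*w_{t-t_k}$. The drift is adapted, continuous, divergence free and uniformly bounded in $C^2$, and $\|u_t\|_q\le(1+2\e)\|w_{t-t_k}\|_q$. On $G_{k+1}$ the cutoff equals $1$, so \eqref{ind} holds for $k+1$.

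Summing \eqref{budget} gives
\[
\cE_q(g^n)\le(1+2\e)^q\big((1+\e)^q\cA_q(\Theta)+\e T\big).
\]
On $G_m$ we have $\dd(\Lambda_k,\Theta_{t_{k-1}})\le\e$. On the same event, between two grid times, $\Theta^{g^n_t\circ f_n}$ moves by at most $\e+C\delta^{1-1/q}(T+\sum_kI_k)^{1/q}$. Let $n\to\infty$, then $\delta\to0$, then $\e\to0$. The continuity of $\Theta$ and a diagonal argument finish the proof.
\end{proof}

Such $f_n$ always exist, by Lemma~\ref{sort}. Since $\dd(\Theta^{g\circ f},\Theta^g)\le\int\dist(x,f(x))\,dx$, the flows of the theorem satisfy
\begin{equation}\label{start}
\limsup_n\dd\big(\eta^{g^n},\EE\,\Theta_T\big)\le\int\dist(x,y)\,\Theta_0(dx,dy).
\end{equation}
Taking $\Theta_0=\Theta^{\id}$ and using Proposition~\ref{lsc}, we obtain the following.

\begin{cor}\label{envelope}
For every noise $\s$ and every $\eta\in\Gamma$,
\[
\cA_q(\s,\eta)=\inf\big\{\liminf_n\cE_q(g^n):\ g^n\text{ classical},\ \eta^{g^n}\to\eta\big\}.
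\]
\end{cor}

\section{Constructing flows with prescribed endpoints configuration}\label{S5}

In this section we correct the endpoints exactly. The constants will not depend on the noise, which is essential in Section~\ref{S6}.

\begin{lemma}\label{transl}
Let $g$ be a classical flow. Let $(\alpha,\beta)$ be a random element of $M\times\RR^d$ with $|\beta|\le r$, and let $\vartheta=\Law(\alpha,\alpha+\beta)$. Then $\eta^g*\vartheta$ is the endpoints configuration of a classical flow $\tilde g$ with the same noise. The drift of $\tilde g$ is a translate of the drift of $g$, plus a constant vector of norm at most $r/T$.
\end{lemma}

\begin{proof}
Take $(\alpha,\beta)$ independent of the flow and known at time $0$, and set
\[
\tilde g_t(x)=g_t(x-\alpha)+\alpha+t\beta/T .
\]
A translation acts on each pair $a_n\cos(k_n\cdot x)$, $a_n\sin(k_n\cdot x)$ by a rotation. By L\'evy's theorem, this rotation can be absorbed into the Brownian motions.
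\end{proof}

For a function $f$ on $M\times M$ with zero marginals put
\[
\|f\|_*=\sum_{k,l\ne0}|k|^6|l|^6|\hat f(k,l)|.
\]

\begin{lemma}\label{ball}
There are $c_0\in(0,1)$ and $C_0$, depending only on $d,q,T$, with the following property. If $f$ is real, has zero marginals and $\|f\|_*\le c_0$, then $\cE_q(\s,1+f)\le C_0$ for every noise $\s$.
\end{lemma}

\begin{proof}
Write $e_k(x)=e^{ik\cdot x}$ and $\tau=T/3$. Given $k,l\ne0$, we first construct a flow, with drift bounded in $C^2$ independently of $k,l$, whose Markov operator $P$ from time $0$ to time $T$ satisfies
\begin{equation}\label{mode}
|\langle Pe_l,e_k\rangle|\ge c\,|k|^{-6}|l|^{-6}.
\end{equation}
Choose $j\in\{\mathbf e_1,\mathbf e_2,\mathbf e_1+\mathbf e_2\}$ parallel to neither $k$ nor $l$. Put $n=k-j$, and let $a$ be the unit vector along the projection of $j$ on $n^\perp$. Since $j$ and $n$ are independent integer vectors, $a\cdot j\ge1/|n|$. On $[0,\tau]$ use the drift
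\[
u^k_t(x)=\e\,(1-t/\tau)\,a\sin(n\cdot x).
\]

The corresponding Markov operator $P^k$ does not depend on $\s$. It preserves the closed span of the modes in $j+\ZZ n$. On this span, $u_t^k\cdot\nabla$ is a multiplication operator of norm at most $2\e$. Duhamel's formula gives
\[
\langle P^ke_j,e_k\rangle=\frac{\e\,a\cdot j}2\int_0^\tau\Big(1-\frac t\tau\Big)e^{-t|k|^2/2-(\tau-t)|j|^2/2}\,dt+O(\e^2).
\]
The first term is at least $c\,\e|k|^{-3}$. Taking $\e=c'|k|^{-3}$ with $c'$ small, we get $|\langle P^ke_j,e_k\rangle|\ge c|k|^{-6}$, and $u^k$ is bounded in $C^2$. Moreover $\langle P^k1,e_k\rangle=0$, and $\langle P^ke_{-j},e_k\rangle=0$ because $k\notin-j+\ZZ n$.

On $[\tau,2\tau]$ use a bounded random drift which is constant in space and vanishes at both ends. Choose it so that the total translation $\beta$ has density $1+\cos(j\cdot\beta)$ on $M$. Its Markov operator kills all modes except $0$ and $\pm j$, and multiplies $e_j$ by $\frac12e^{-\tau|j|^2/2}$. On $[2\tau,T]$ use the drift $-u^l_{T-t}$, whose Markov operator is the adjoint of $P^l$. Multiplying the three operators gives \eqref{mode}.

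Replace $l$ by $-l$, and apply Lemma~\ref{transl} with the densities $\vartheta=1+\lambda\cos(k\cdot x+l\cdot y+\omega)$, $0\le\lambda\le1$. We find that the constant $1$ and all the densities
\[
1+c_0|k|^{-6}|l|^{-6}\cos(k\cdot x+l\cdot y+\omega),\qquad\omega\in\RR,
\]
are endpoints configurations of classical flows with a common bound on the drifts. If $\|f\|_*\le c_0$, then $1+f$ is a countable convex combination of these. Take the corresponding mixture.
\end{proof}

For $\eta\in\Gamma_+$ and $0<\e<\min\eta$, set $\eta_\e=(\eta-\e)/(1-\e)\in\Gamma_+$. These points lie on a segment ending at $\eta$. So for every convex function $F$ which is finite on $\Gamma_+$,
\begin{equation}\label{segment}
\limsup_{\e\to0}F(\eta_\e)\le F(\eta).
\end{equation}

\begin{prop}\label{exact}
Let $g^n$ be classical flows with noises $\s^n$ and with $\eta^{g^n}\to\eta_\e$. Then
\[
\limsup_n\cE_q(\s^n,\eta)\le(1-\e)\limsup_n\cE_q(g^n)+C_0\e .
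\]
\end{prop}

\begin{proof}
Let $\vartheta_r$ be a smooth mollifier at scale $r$ on $M\times M$, and put
\[
f=\frac{1-\e}\e\big(\eta_\e-\eta^{g^n}*\vartheta_r\big),\qquad\text{so that}\qquad\eta=(1-\e)\,\eta^{g^n}*\vartheta_r+\e(1+f).
\]
Since $\eta_\e$ is smooth, $\|f\|_*\le c_0$ when $r$ is small and $n$ is large, depending on $r$. Mix the flows given by Lemmas~\ref{transl} and~\ref{ball}. Then let $n\to\infty$ and $r\to0$.
\end{proof}

\begin{thm}\label{nogap}
For every $d\ge2$, every $q>1$, every noise $\s$ and every $\eta\in\Gamma_+$,
\[
\cE_q(\s,\eta)=\cA_q(\s,\eta)<\infty .
\]
\end{thm}

\begin{proof}
Corollary~\ref{envelope} and Proposition~\ref{exact} give $\cE_q(\s,\eta)\le(1-\e)\cA_q(\s,\eta_\e)+C_0\e$. Let $\e\to0$, using Proposition~\ref{finite} and \eqref{segment}.
\end{proof}

\section{Constructing flows from solutions of the Br\"odinger problem}\label{S6}

In this section $q=2$. Let $R$ be the law of Brownian motion on $M$ with uniform initial point, and let $H$ denote relative entropy.

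\begin{definition}[\cite{ACLZ}]
For $\eta\in\Gamma$, let $\cB(\eta)$ be the infimum of $H(P|R)$ over the laws $P$ on $C([0,T];M)$ whose time marginals are all uniform and whose endpoints have joint law $\eta$.
\end{definition}

The entropy is strictly convex and has compact sublevel sets. So $\cB$ is convex and lower semicontinuous, and there is a unique minimizer $P^\eta$ when $\cB(\eta)<\infty$.

For a classical flow $g$, let $P^g$ be the law of $t\mapsto g_t(X)$, with $X$ uniform and independent of the flow. This process is a Brownian motion with drift $u_t(g_t(X))$. Girsanov's theorem gives $H(P^g|R)\le\cE_2(g)$. With Corollary~\ref{envelope} we obtain, for every noise,
\begin{equation}\label{lower}
\cB(\eta)\le\cA_2(\s,\eta)\le\cE_2(\s,\eta).
\end{equation}
In particular $\cB$ is finite on $\Gamma_+$.

We measure the spatial correlation of a noise by the norm of its covariance operator,
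\[
\varrho(\s)=\sup\Big\{\sum_i\langle\s_i,f\rangle^2:\ \|f\|_{L^2(M;\RR^d)}\le1\Big\}.
\]
For example, put equal weights on all $0<|k|\le n$ and on an orthonormal basis of each $k^\perp$. The resulting noise has $\varrho=O(n^{-d})$. The next proof uses the mechanism of Galeati's scaling limit \cite{Ga}, by which such a noise acts as a Laplacian.

\begin{thm}\label{brod}
Let $\s^n$ be noises with $\varrho(\s^n)\to0$.
\begin{enumerate}
\item[(i)] For every $\eta\in\Gamma$ there are classical flows $g^n$, with noises $\s^n$, such that $\eta^{g^n}\to\eta$ and $\cE_2(g^n)\to\cB(\eta)$. No such sequence has $\liminf\cE_2(g^n)<\cB(\eta)$.
\item[(ii)] For every $\eta\in\Gamma_+$,
\[
\cB(\eta)=\lim_n\cE_2(\s^n,\eta)=\inf_\s\cE_2(\s,\eta).
\]
If $\eta^{g^n}=\eta$ and $\cE_2(g^n)\to\cB(\eta)$, then $P^{g^n}\to P^\eta$ in total variation.
\end{enumerate}
\end{thm}

\begin{proof}
The lower bounds follow from \eqref{lower} and the lower semicontinuity of $\cB$. If $\cB(\eta)=\infty$, flows with $\eta^{g^n}\to\eta$ exist by Theorem~\ref{nogap}, since $\Gamma_+$ is dense. So assume $\cB(\eta)<\infty$.

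By \cite{Fo}, under $P^\eta$ the canonical process is a Brownian motion with an adapted drift $\beta$, and $\frac12\EE\int|\beta|^2=\cB(\eta)$. Let $\rho_t=\Law(X_0,X_t)$, and define $J_t$ by $J_t(f)=\EE[\beta_tf(X_0,X_t)]$. Then
\begin{equation}\label{FP}
\partial_t\rho+\Div J=\tfrac12\Delta\rho,\qquad\frac12\int_0^T\!\!\int\frac{|J|^2}\rho\le\cB(\eta).
\end{equation}
Continue $\rho$ beyond $T$ by the heat flow, with $J=0$. Mollify forward in time and in $(x,y)$, and mix with a small multiple of the uniform measure. By convexity, these operations preserve \eqref{FP}. We may therefore assume that $(\rho,J)$ is smooth and that $\rho_t\in\Gamma_+$, with $\rho_0$ and $\rho_T$ as close as we wish to $\Theta^{\id}$ and $\eta$. In what follows, $C$ depends on $(\rho,J)$ but not on $\s$, $\lambda$ or $K$.

Let $\lambda\ge1$ be so large that $|\Div J|\le\lambda\rho/2$. For a noise $\s$ with flow $\xi$, define
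\begin{equation}\label{theta}
\theta_t=e^{-\lambda t}\rho_0\circ\xi_t^{-1}+\int_0^te^{-\lambda(t-r)}(\lambda\rho_r-\Div J_r)\circ\xi_{r,t}^{-1}\,dr,
\end{equation}
where the compositions are in the variable $y$. Almost surely,
\[
\tfrac12\min\rho\le\theta\le\tfrac32\max\rho .
\]
Both marginals of $\Div J$ vanish by \eqref{FP}, so $\theta_t\in\Gamma$. Put $\zeta=\theta-\rho$. Then $\theta$ is a generalized flow starting from $\rho_0$, with velocity given by
\[
\theta v=J+\lambda\nabla\Delta^{-1}\zeta,
\]
and
\begin{equation}\label{zeta}
d\zeta=\big(\tfrac12\Delta-\lambda\big)\zeta\,dt-\s_i\cdot\nabla\theta\,dW^i,\qquad\zeta_0=0 .
\end{equation}
In particular $\EE\,\theta_T=\rho_T$.

We estimate $\zeta$ in two ways. First, \eqref{theta} shows that, up to $O(1/\lambda)$, $\zeta_t$ is the average of $\rho_r\circ\xi_{r,t}^{-1}-\rho_t$ under the probability measure $e^{-\lambda t}\delta_0+\lambda e^{-\lambda(t-r)}dr$. Since $\xi_{r,t}$ preserves volume and moves each point as a Brownian motion, $\EE\int\dist(\xi_{r,t}^{-1}(y),y)^2dy\le d\,(t-r)$. Hence
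\begin{equation}\label{L2}
\EE\|\zeta_t\|_2^2\le C/\lambda .
\end{equation}
Second, by \eqref{zeta} and It\^o's isometry, the Fourier coefficients in $y$ satisfy
\[
\EE|\hat\zeta_t(x,k)|^2=\int_0^te^{-(2\lambda+|k|^2)(t-r)}\,\EE\sum_i\big|\langle\s_i,\theta_r(x,\cdot)\nabla e_k\rangle\big|^2\,dr\le C\varrho(\s).
\]
Use this for $|k|\le K$, and \eqref{L2} for the other modes. For all $K\ge1$ we get
\[
\EE\|\nabla\Delta^{-1}\zeta_t\|_2^2\le C\big(K^d\varrho(\s)+K^{-2}\big).
\]

Now take $\s=\s^n$ with $\lambda$ fixed. The term $\lambda\nabla\Delta^{-1}\zeta$ tends to $0$ in $L^2$. Since $\theta$ is bounded below, \eqref{L2} and \eqref{FP} give
\[
\limsup_n\cA_2(\theta)=\limsup_n\frac12\,\EE\int_0^T\!\!\int\frac{|J|^2}\theta\le\cB(\eta)+C\lambda^{-1/2}.
\]
For each $n$, approximate $\theta$ by a classical flow, using Theorem~\ref{approx} and \eqref{start}. Let $\lambda\to\infty$, and then remove the mollification. A diagonal argument proves (i).

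For (ii), apply (i) to $\eta_\e$. Proposition~\ref{exact} gives
\[
\limsup_n\cE_2(\s^n,\eta)\le(1-\e)\cB(\eta_\e)+C_0\e .
\]
We conclude by \eqref{segment} and \eqref{lower}. Finally, $P^\eta$ minimizes the entropy over a convex set which contains $P^{g^n}$. So Csisz\'ar's inequality \cite{Cs} gives
\[
H(P^{g^n}|P^\eta)\le H(P^{g^n}|R)-\cB(\eta)\le\cE_2(g^n)-\cB(\eta)\to0,
\]
and Pinsker's inequality gives convergence in total variation.
\end{proof}

\begin{remark}\label{gap}
Theorem~\ref{nogap} is false if $\cA_2$ is replaced by the functional $\cE'_2$ of Remark~\ref{compare}. Take the additive noise, with $d$-dimensional Brownian motion $W$. Let $X$ be uniform and let $V$ be centred Gaussian with covariance $(3/T)I$, all independent. Let $\Theta_t$ be the law of $(X,X+W_t+tV)$ given $W$. Under its endpoints configuration $\eta\in\Gamma_+$, the displacement is a wrapped Gaussian of variance $4T$.

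By the Cauchy--Schwarz inequality, the integrand in $\cE_2'(\Theta)$ is at most $\sum_k\|b_k\|_2^2$, where $b_k(x)=\EE_V[V\cdot\nabla\psi_k(x+W_t+tV)]$. In Fourier variables,
\[
\|b_k\|_2^2\le\frac3T\Big(\sup_{s>0}s^2e^{-s^2}\Big)\|\nabla\psi_k\|_2^2=\frac3{eT}\|\nabla\psi_k\|_2^2 .
\]
Since $\sum_k\|\nabla\psi_k\|_2^2\le d$, we get $\cE_2'(\Theta)\le\frac d2\cdot\frac3e$. On the other hand, \eqref{lower} bounds $\cE_2(\s,\eta)$ from below by the entropy of $\eta$ with respect to the endpoint law of $R$. As $T\to0$, this entropy tends to $\frac d2(3-\log4)$, which is strictly larger.
\end{remark}

\section{Navier--Stokes flows and minimizers}\label{S7}

We return to general $q$. The competitors in the next proof reach the configuration which the flow would have reached under a rotated Brownian path. The computation is a Gaussian integration by parts, in the spirit of Bismut \cite{Bi}.

\begin{thm}\label{notNS}
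Let $u$ be a smooth deterministic divergence free field on $[0,T]\times M$ with $\nabla u\not\equiv0$. Let $g$ be its flow for any noise $\s$. Then there is a classical flow $g'$ with the same noise such that
\[
\eta^{g'}=\eta^g,\qquad\cE_q(g')<\cE_q(g).
\]
This applies in particular to every smooth solution of \eqref{NS} which is not constant in space, and to its time reversal.
\end{thm}

\begin{proof}
By parabolic regularity and the strong maximum principle, $\eta^g\in\Gamma_+$. Suppose that the conclusion fails. By Theorem~\ref{nogap}, $g$ then minimizes the energy among generalized flows too. Write $g_{r,t}=g_t\circ g_r^{-1}$, $m_t=|u_t|^{q-2}u_t$ and $[Y,Z]=Y\cdot\nabla Z-Z\cdot\nabla Y$.

Fix $s\in(0,T)$, an index $i$, and smooth orthonormal functions $h_1,h_2\in L^2(0,s)$. Let $A_j=\int_0^sh_j\,dW^i$. Then $A=(A_1,A_2)$ is a standard Gaussian vector, independent of the part of $W$ orthogonal to it. Shifting $A$ by $a\in\RR^2$ amounts to adding $(a_1h_1+a_2h_2)\s_i$ to the drift. Hence $g_s=G(A)$, where $a\mapsto G(a)$ is a smooth family of volume preserving diffeomorphisms, which is $\cF_s$-measurable and independent of $A$.

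The fields $Y_j=\partial_jG\circ G^{-1}$ are divergence free. Equality of mixed derivatives and variation of constants give
\begin{equation}\label{MC}
\partial_1Y_2-\partial_2Y_1=-[Y_1,Y_2],\qquad Y_j(A)=\int_0^sh_j(r)\,(g_{r,s})_*\s_i\,dr .
\end{equation}
At the point $A$, these fields and their derivatives have moments of all orders.

Let $\mathsf R_\e$ be the rotation of $\RR^2$ by the angle $\e$. Let $\chi$ increase smoothly from $0$ to $1$ on $[s,s+\delta]\subset[s,T]$, and be constant afterwards. Define
\[
\tilde g_t=g_t\quad(t\le s),\qquad\tilde g_t=g_{s,t}\circ G(\mathsf R_{\e\chi(t)}A)\quad(t\ge s).
\]
This flow is adapted. Since $g_{s,T}$ is independent of $\cF_s$, the diffeomorphism $\tilde g_T$ has the same law as $g_T$. For $t\ge s$ the drift of $\tilde g$ is
\[
u_t+\e\chi'(t)\,(g_{s,t})_*Z(\mathsf R_{\e\chi(t)}A),\qquad Z(a)=a_1Y_2(a)-a_2Y_1(a).
\]
Thus $\tilde g$ defines a generalized flow with endpoints configuration $\eta^g$. By rotation invariance, its energy is unchanged if we replace $\mathsf R_{\e\chi(t)}A$ by $A$ in this drift. Minimality at $\e=0$ gives
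\[
\int\chi'(t)\,\EE\big\langle m_t,(g_{s,t})_*Z(A)\big\rangle\,dt=0 .
\]
Letting $\delta\to0$, we get $\EE\langle m_s,Z(A)\rangle=0$.

Gaussian integration by parts and \eqref{MC} turn this into
\[
\iint h_1(r)h_2(r')\,\EE\big\langle m_s,[(g_{r,s})_*\s_i,(g_{r',s})_*\s_i]\big\rangle\,dr\,dr'=0 .
\]
The kernel is continuous, and $h_1,h_2$ can be concentrated near any two distinct times. So the kernel vanishes. Taking $r'=s$, we obtain for all $r<s$ and each $i$
\begin{equation}\label{bracket}
\big\langle m_s,[B_i(r,s),\s_i]\big\rangle=0,\qquad B_i(r,t)=\EE\,(g_{r,t})_*\s_i .
\end{equation}

For any smooth vector field $b$ we have $\sum_j[\s_j,[\s_j,b]]=\Delta b$. Indeed, if $\s_j=a\,c(x)$ with $a\cdot\nabla c=0$, then
\[
[\s_j,[\s_j,b]]=c^2(a\cdot\nabla)^2b-a\,\big((a\cdot\nabla)b\cdot\nabla(c^2)\big),
\]
and the values of $c^2$ in each pair add up to $1$. By It\^o's formula, $B_i(r,\cdot)$ therefore solves
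\[
\partial_tB_i=-[u,B_i]+\tfrac12\Delta B_i,\qquad B_i(r,r)=\s_i .
\]
Divide \eqref{bracket} by $s-r$ and let $r\uparrow s$. Since $\Delta\s_i$ is a multiple of $\s_i$, we get $\langle m_s,[\s_i,[\s_i,u_s]]\rangle=0$ for each $i$. Summing over $i$ gives
\[
0=-\langle m_s,\Delta u_s\rangle\ge\min(1,q-1)\int_{\{u_s\ne0\}}|u_s|^{q-2}|\nabla u_s|^2\,dx .
\]
To justify the inequality, replace $|u_s|^2$ by $|u_s|^2+\delta$ in $m_s$, integrate by parts and use Fatou's lemma. Hence $u_s$ is constant in space for every $s\in(0,T)$, a contradiction.
\end{proof}

For $q=2$ the obstruction found in this proof is exactly the viscous dissipation $\|\nabla u_s\|_2^2$.

We end by showing that the relaxation is really needed. The argument is Shnirelman's \cite{Sh85}. Thanks to Theorem~\ref{nogap}, it now applies in dimension two as well.

\begin{prop}
Take the additive noise and write $x=(x_1,x')$. Let
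\[
\eta(x,y)=\eta_1(x_1,y_1)\,p_T(y'-x'),
\]
where $p_T$ is the heat kernel and $\eta_1$ is a smooth positive density with uniform marginals. Suppose that $\eta_1$ is not a function of $y_1-x_1$. Then the finite infimum $\cE_q(\s,\eta)$ is not attained.
\end{prop}

\begin{proof}
Suppose that $g$ attains it, with drift $u=(u^1,u')$. Take a uniform point $X$ of $M$, a uniform point $Z$ of the $(d-1)$-dimensional torus, and a new $(d-1)$-dimensional Brownian motion $\tilde W$, independent of each other and of the flow. Let $\Theta_t$ be the conditional law of
\[
\big(X,\ (g_t^1(X_1,Z),\,X'+\tilde W_t)\big)
\]
given $\cF_t$ and $\tilde W$. This is a generalized flow driven by $(W^1,\tilde W)$. Its endpoints configuration is $\eta$, and its energy is at most $\frac1q\EE\int\|u^1_t\|_q^q\,dt$.

By Theorem~\ref{nogap} we must have $u'=0$. Incompressibility then gives $\partial_1u^1=0$, so $g_T$ commutes with translations in $x_1$. This forces $\eta_1$ to be a function of $y_1-x_1$, a contradiction.
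\end{proof}

\end{document}
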